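\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title[Cartan connections on totally nondegenerate CR manifolds]{Existence and non-existence of canonical Cartan connections on totally nondegenerate CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR manifolds, total nondegeneracy, Cartan connection}
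\subjclass[2020]{Primary 32V40; Secondary 53C10, 58A30}

\begin{abstract}
We determine all pairs $(n,k)$ with $k>n^2$ for which totally nondegenerate CR manifolds of CR dimension $n$ and codimension $k$ admit a canonical Cartan connection of the kind known for Engel CR manifolds. This happens if and only if $n=1$ or $2n+k$ is the dimension of a free nilpotent CR algebra. The Levi-Tanaka algebra may vary from point to point. For every other pair there is a homogeneous counterexample. For all pairs we construct a canonical Cartan connection over the bundle of conformal Hermitian metrics, which solves the equivalence problem.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Cartan's method converts a geometric structure into a canonical frame on an auxiliary bundle. The outcome is most useful when the frame is a Cartan connection, because the invariants are then sections of natural bundles over the manifold itself. For Levi nondegenerate real hypersurfaces such connections are due to Cartan, Tanaka, Chern and Moser (see \cite{CM}). Beloshapka, Ezhov and Schmalz \cite{BES} constructed one for Engel CR manifolds, which have CR dimension $n=1$ and codimension $k=2$ and are modelled on a cubic instead of a quadric. Engel manifolds are the first members of a family, introduced by Beloshapka \cite{B}, that extends over all $n$ and all $k>n^2$. In this paper we find out for which members of the family their theorem holds.

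\begin{df}
Let $M$ be a smooth CR manifold of type $(n,k)$, that is, of CR dimension $n$ and codimension $k$, with complex tangent bundle $(D,J)$. Put $D^0=0$, $D^1=D$ and $D^{j+1}=D^j+[D,D^j]$. We call $M$ equiregular of depth $s$ if all $D^j$ are subbundles and $D^{s-1}\ne D^s=TM$.
\end{df}

For given $n$, the rank of $D^r/D$ has a sharp upper bound $\kappa_r$, attained by the free nilpotent CR algebra of depth $r$. We call the numbers $\kappa_2=n^2,\kappa_3,\kappa_4,\dots$ the \emph{complete} codimensions. For $n=2$ they are $4,16,47,\dots$.

\begin{df}
An equiregular CR manifold of depth $s$ is totally nondegenerate if $D^r/D$ has rank $\kappa_r$ for $2\le r<s$.
\end{df}

For $k=n^2$ these manifolds are parabolic geometries and have a canonical Cartan connection \cite{SSl}. For $k>n^2$ the known constructions depend on three properties of the Levi-Tanaka algebra.
\begin{enumerate}
\item {\bf Rigidity.} Its first prolongation vanishes. This is always true, by the work of Gammel' and Kossovskiy \cite{GK}, Gregorovi\v c \cite{Gr}, and Sabzevari and Spiro \cite{SS}.
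\item {\bf Uniformity.} It is the same at all points, in which case $M$ is called \emph{strongly uniform}. This is a serious restriction. Already for $(n,k)=(1,4)$ the algebras have moduli (see \cite{Sab}, where normal forms of this type are constructed).
\item {\bf Reductivity.} Its group $G_0$ of graded CR automorphisms is reductive. This can fail when $n\ge2$.
\end{enumerate}
The first two properties give an absolute parallelism \cite{Tan}, and all three give a Cartan connection by the theory of Morimoto \cite{Mor} (see also \cite{Cap}). Explicit connections in dimension five were found in \cite{MPS,Poc}. The closest earlier result is that of Kruglikov \cite[Corollary 1]{Kr}: strongly uniform CR manifolds of CR dimension one have a canonical Cartan connection in every codimension.

The connection of \cite{BES} has two features. It is \emph{graded}, that is, it splits the flag $D^j$, and it is \emph{of model type}, that is, its flat model is the Levi-Tanaka group of $M$ with the isotropy group $G_0$. Precise definitions are in Section \ref{prelim}. The first notion makes sense without uniformity. Some condition of this sort is needed for the existence question to have content, since every homogeneous space carries a Maurer-Cartan form. Our main result is the following.

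\begin{theo}\label{main}
For $n\ge1$ and $k>n^2$ the following are equivalent.
\begin{itemize}
\item[(a)] Either $n=1$ or the codimension $k$ is complete.
\item[(b)] Totally nondegenerate CR manifolds of type $(n,k)$ admit a canonical graded Cartan connection.
\item[(c)] Strongly uniform totally nondegenerate CR manifolds of type $(n,k)$ admit a canonical Cartan connection of model type.
\item[(d)] Every homogeneous totally nondegenerate CR manifold of type $(n,k)$ has a Cartan connection of model type that is invariant under its CR automorphisms.
\end{itemize}
\end{theo}

The first counterexample has type $(2,5)$ and dimension nine. All counterexamples are real-analytic, so they embed locally in $\C^{n+k}$. They exclude every construction, whatever normalization it uses.

The obstruction disappears over a larger base. Let $\hat M\to M$ be the bundle of positive definite Hermitian forms on $D$, taken up to scale.

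\begin{theo}\label{hat}
Let $M$ be a totally nondegenerate CR manifold with $k>n^2$, or any equiregular CR manifold with $n=1$ and $k\ge2$. No uniformity is assumed. Then $\hat M$ carries a canonical Cartan connection, which determines $M$ up to local CR equivalence. For $n=1$ we have $\hat M=M$, and the connection is graded.
\end{theo}

The implication (a)$\Rightarrow$(c) follows from the results quoted above, and we recover it on the way. What is new is the necessity of (a) and the removal of uniformity. We do not treat the range $k<n^2$.

Two ideas in the existence proof come from the case of a constant Levi-Tanaka algebra. The orthogonal normalization is Morimoto's. Normalizing in homogeneity one only, and obtaining the rest from brackets, was done for sub-Riemannian manifolds by Grong and Slov\'ak \cite{GS}. The counterexamples are quotients of nilpotent groups by subgroups that need not be normal, a familiar device in sub-Riemannian geometry \cite{Bel}.

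Sections \ref{levt}--\ref{prelim} fix the setting. Theorem \ref{hat} and the existence part of Theorem \ref{main} are proved in Section \ref{constr}, and the counterexamples are built in Sections \ref{split} and \ref{conn}. The Appendix contains the calculations with polynomials.

\section{CR manifolds and their Levi-Tanaka algebras}\label{levt}
We regard $V=\C^n$ as a real Euclidean space with complex structure $J$, and write $\GL(V)=\GL(n,\C)$. All Lie algebras are graded by positive degrees. Let $L=\bigoplus L_j$ be the free real Lie algebra generated by $V$. It inherits a Euclidean product from the tensor algebra of $V$. The \emph{free CR algebra} $\f=\bigoplus\f_j$ is the quotient of $L$ by the relations
$$[Jv,Jw]=[v,w],\qquad v,w\in V.$$
The group $\GL(V)$ acts on both by automorphisms. With $\nu_j=\dim\f_j$ we have $\kappa_r=\nu_2+\dots+\nu_r$.

Let $M$ be equiregular of depth $s$. Its Levi-Tanaka algebra at $x$ is $\m(x)=\bigoplus\m_j(x)$, where $\m_j=D^j/D^{j-1}$. A \emph{frame} at $x$ is a complex isomorphism $p:V\to D_x$. It extends to a surjective homomorphism $\pi_p:L\to\m(x)$, which factors through $\f$ by the integrability of the CR structure. Put
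$$K_p=\ker\pi_p,\qquad C_p=K_p^\perp .$$
Their homogeneous parts $K_{p,j}$ and $C_{p,j}$ depend smoothly on $p$, and $K_{pg}=g^{-1}K_p$.

If $M$ is strongly uniform, fix a value $K$ of $K_p$ and put $\m=L/K$. The frames with $K_p=K$ form a principal bundle $P_0$ whose group $G_0$ is the stabilizer of $K$ in $\GL(V)$.

Total nondegeneracy means that $\f_j\to\m_j(x)$ is bijective for $j<s$. Then $\m(x)$ is described by the \emph{space of relations}
$$R_p=\ker\bigl(\f_s\to\m_s(x)\bigr),\qquad \rho:=\dim R_p=\kappa_s-k<\nu_s .$$
Thus $k$ is complete exactly when $\rho=0$, and $k>n^2$ exactly when $s\ge3$.

Let $\g_0(x)$ be the algebra of degree-preserving derivations of $\m(x)$ that commute with $J$ on $\m_1(x)$. The \emph{first prolongation} consists of the linear maps $\varphi:\m(x)\to\m(x)\rtimes\g_0(x)$ with $\varphi(\m_1)\subset\g_0$, $\varphi(\m_j)\subset\m_{j-1}$ for $j\ge2$, and
\begin{equation}\label{der}
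\varphi[y,z]=[\varphi y,z]+[y,\varphi z].
\end{equation}
We use the following known result.

\medskip
{\bf Rigidity theorem.} {\em If $s\ge3$, the first prolongation vanishes when $\m(x)$ is totally nondegenerate {\rm(\cite{GK} for $s=3$, and \cite{Gr,SS})}, and when $n=1$ {\rm(\cite[Proposition 1]{Kr} and the references there)}.}

\medskip
It applies at every point of the manifolds in Theorem \ref{hat}.

\section{The quotient models}\label{quot}
Fix $s\ge3$. Let $N$ be the simply connected group with Lie algebra $\fn=\f/\f_{\ge s+2}$. Take a subalgebra $\fl\subset\f_{s-1}\oplus\f_s\oplus\f_{s+1}$ of $\fn$ and put $\Lambda=\exp\fl$. The left-invariant fields $X_\xi$, $\xi\in\fn$, descend to $\Lambda\backslash N$. They identify the tangent space at $\Lambda g$ with $\fn/\fl_g$, where $\fl_g=\Ad(g^{-1})\fl$.

The fields $X_v$, $v\in V$, are pointwise independent, and $[X_{v-iJv},X_{w-iJw}]=0$ by the relations of $\f$. So they define a real-analytic CR structure with a global frame $X$. The space $D^j$ at $\Lambda g$ is the image of $\f_{\le j}$. This gives the following criterion.

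\begin{lem}\label{crit}
Suppose that
\begin{equation}\label{open}
\fl_g\cap\f_{\le s-1}=0,\qquad \fl_g+\f_{\le s}=\fn,
\end{equation}
and that $\rho=\dim(\fl_g\cap\f_{\le s})<\nu_s$. Then the open set on which \eqref{open} holds is totally nondegenerate of codimension $\kappa_s-\rho$. Its space of relations at $\Lambda g$ in the frame $X$ is the projection of $\fl_g\cap\f_{\le s}$ to $\f_s$.
\end{lem}

We need two kinds of CR automorphisms. Left multiplication by an element that normalizes $\Lambda$ preserves every $X_v$. An element $\sigma\in\GL(V)$ that preserves $\fl$ acts on $\Lambda\backslash N$ and takes $X_v$ to $X_{\sigma v}$. Both preserve the set defined by \eqref{open}.

\section{Preliminaries on Cartan connections}\label{prelim}
Let $H$ be a closed subgroup of a Lie group with Lie algebra $\fa$. A Cartan connection on a principal $H$-bundle $\mathcal G\to M$ is an $H$-equivariant form $\omega:T\mathcal G\to\fa$ that is bijective at each point and reproduces the generators of the fundamental vector fields.

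\begin{df}
A Cartan connection on an equiregular CR manifold is graded if there is an $H$-invariant decomposition $\fa=\mathfrak h\oplus\fa_1\oplus\dots\oplus\fa_s$ such that $\omega^{-1}(\fa_1\oplus\dots\oplus\fa_j)$ projects onto $D^j$, and $J$ is induced by an $H$-invariant complex structure on $\fa_1$. On a strongly uniform manifold it is of model type if moreover $\fa=\m\rtimes\g_0$, $H=G_0$, $\fa_j=\m_j$, and the induced maps $\m\to\m(x)$ are isomorphisms of Lie algebras.
\end{df}

A Cartan connection is \emph{invariant} if every CR automorphism of $M$ lifts to an automorphism of $(\mathcal G,\omega)$. A construction is \emph{canonical} if every CR diffeomorphism between open subsets of two manifolds of the class lifts to an isomorphism of the connections. Canonical connections are invariant, so (c) implies (d) in Theorem \ref{main}.

The counterexamples rest on two immediate consequences of the definition.
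\begin{itemize}
\item[(I)] An invariant graded Cartan connection gives an invariant complement to $D^{s-1}$ in $TM$, namely the projection of $\omega^{-1}(\fa_s)$.
\item[(II)] An invariant Cartan connection of model type gives an invariant complex-linear connection $\nabla$ on $D$ such that $R_p$ is constant along every $\nabla$-parallel path of frames. Indeed, the $\g_0$-component of $\omega$ induces a principal connection on $P_0$.
\end{itemize}

\section{Cartan connection of equiregular CR manifolds}\label{constr}
Let $M$ be as in Theorem \ref{hat}. We treat two situations at once. In each of them $P$ is a principal bundle of frames with group $G\subset\GL(V)$ and Lie algebra $\g$, and $G'$ is a subgroup of $G$.
\begin{itemize}
\item[(A)] $P$ consists of all frames, $G=\GL(V)$, and $G'=\R^+\times U(n)$.
\item[(B)] $M$ is strongly uniform, $G_0$ is closed under taking adjoints, $P=P_0$, and $G'=G=G_0$.
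\end{itemize}

\subsection{Homogeneity one}
A local section $X$ of $P$ assigns a vector field $X_v$ to each $v\in V$. Extend it to a homomorphism $\xi\mapsto X_\xi$ from $L$ to the vector fields. Let $p=X(x)$. If $\xi\in K_{p,j}$, then $X_\xi(x)\in D^{j-1}$, and we denote its class in $\m_{j-1}(x)$ by $\tau_X(\xi)$. This defines
$$\tau_X\in\mathcal T_p:=\bigoplus_{j=2}^{s+1}\Hom\bigl(K_{p,j},\m_{j-1}(x)\bigr).$$

\begin{lem}\label{inj}
Let $X'=Xg$, where $g$ is a $G$-valued function with $g(x)=1$, and put $a(v)=(X_vg)(x)\in\g$. Then $\tau_{X'}=\tau_X+\partial_pa$, where $\partial_p:\Hom(V,\g)\to\mathcal T_p$ is an injective linear map. After the identification $\m(x)=L/K_p$, it depends only on $K_p$.
\end{lem}

\begin{proof}
Write $\pi=\pi_p$. For $\xi\in L_j$ with $j\ge2$ we have $X'_\xi=X_{g\xi}+W_\xi$, where $W_\xi$ is a section of $D^{j-1}$. Let $\Delta\xi\in\m_{j-1}(x)$ be the class of $W_\xi(x)=X'_\xi(x)-X_\xi(x)$. We expand $[X_{gv},X_{gw}]$ and $[X_{gv},X_{g\xi}+W_\xi]$ at $x$ by the Leibniz rule. In the second bracket, the term with the derivative of $g$ along $X_\xi$ lies in $D\subset D^{j-1}$. We obtain
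\begin{equation}\label{rec}
\begin{aligned}
\Delta[v,w]&=\pi\bigl(a(v)w-a(w)v\bigr),\\
\Delta[v,\xi]&=\pi\bigl(a(v)\xi\bigr)+[\pi v,\Delta\xi],
\end{aligned}
\end{equation}
where $a(v)$ acts on $L$ as a derivation. Since $L_{j+1}=[V,L_j]$, these formulae determine $\Delta$ linearly in terms of $a$. Put $\partial_pa=\Delta|_{K_p}$.

Suppose that $\Delta$ vanishes on $K_p$. If $\xi\in K_p$, then $[v,\xi]\in K_p$, and \eqref{rec} gives $\pi(a(v)\xi)=0$. Hence $a(v)\in\g_0(x)$. Define $\varphi$ as $a$ on $\m_1(x)$, and as the map induced by $\Delta$ on $\m_{\ge2}(x)$. By \eqref{rec}, equation \eqref{der} holds for $y\in\m_1(x)$ and all $z$. By the Jacobi identity, the $y$ for which it holds for all $z$ form a subalgebra. So $\varphi$ lies in the first prolongation, and $a=0$ by the rigidity theorem.
\end{proof}

Let $\mathcal E_p$ be the set of subspaces of $T_pP$ that project isomorphically onto $D_x$. It is an affine space over $\Hom(V,\g)$, and each of its elements has the form $dX(D_x)$. By Lemma \ref{inj}, the rule $dX(D_x)\mapsto\tau_X$ is a well-defined injective affine map $\mathcal E_p\to\mathcal T_p$.

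The identification $\m(x)\cong C_p$ gives $\mathcal T_p$ a Euclidean product. Let $E_p\in\mathcal E_p$ be the unique subspace for which
\begin{equation}\label{norm}
\tau_X\perp\operatorname{im}\partial_p .
\end{equation}
The spaces $\mathcal T_p$ form a smooth vector bundle over $P$, and $\partial_p$ has constant rank. Hence $E$ is a smooth distribution, whether or not $M$ is strongly uniform.

\begin{lem}\label{equi}
The distribution $E$ is $G'$-invariant, and $C_{pg}=g^{-1}C_p$ for $g\in G'$.
\end{lem}

\begin{proof}
For constant $g\in G$ we have $\tau_{Xg}=\tau_X\circ g$. So the map $\mathcal T_p\to\mathcal T_{pg}$, $\tau\mapsto\tau\circ g$, takes the image of $\mathcal E_p$ to that of $\mathcal E_{pg}$. We have to show that it respects \eqref{norm}.

In case (A) write $g=\lambda g_1$ with $\lambda>0$ and $g_1$ unitary. Then $g$ multiplies lengths in $L_j$ by $\lambda^j$, so $C_{pg}=g^{-1}C_p$. The map $\mathcal T_p\to\mathcal T_{pg}$ multiplies all lengths by $\lambda^j\lambda^{-(j-1)}=\lambda$, and therefore preserves orthogonality.

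In case (B) the subspace $K$ is invariant under $G$ and under adjoints of elements of $G$. So $C=K^\perp$ is $G$-invariant. All $\mathcal T_p$ are identified with the $G$-module $\bigoplus\Hom(K_j,C_{j-1})$, on which the adjoint of the action of $g$ is the action of $g^*\in G$. The subspace $\operatorname{im}\partial_p$ is independent of $p$ and $G$-invariant. Hence its orthogonal complement is $G$-invariant too.
\end{proof}

\subsection{The connection}
For $v\in V$ let $Z_v(p)\in E_p$ be the lift of $p(v)$. Extend $Z$ to a homomorphism from $L$ to the vector fields on $P$. By Lemma \ref{equi}, right translation by $g\in G'$ takes $Z_\xi$ to $Z_{g^{-1}\xi}$.

The preimages $\tilde D^j\subset TP$ of the $D^j$ satisfy $[\tilde D^i,\tilde D^j]\subset\tilde D^{i+j}$. A local trivialization of $P$ shows that the induced bracket on $\bigoplus_{j\ge1}\tilde D^j/\tilde D^{j-1}$ is that of $\m(x)$. So for $\xi\in L_j$ the vector $Z_\xi(p)$ projects into $D^j$, with class $\pi_p(\xi)$. It follows that the fundamental vectors together with the $Z_\xi(p)$, $\xi\in C_p$, give an isomorphism $\g\oplus C_p\to T_pP$. Its inverse
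$$\omega_p:T_pP\to\g\oplus C_p$$
is smooth in $p$ and $G'$-equivariant. It was built from the CR structure alone, so it is canonical.

In case (B) we have $C_p=C\cong\m$, and $\omega$ is a Cartan connection of model type. If $k$ is complete, then every totally nondegenerate manifold is strongly uniform with $G_0=\GL(V)$. If $n=1$, then $G_0$ is a subgroup of $\C^*$ that contains $\R^+$, so it is closed under conjugation. This proves (a)$\Rightarrow$(c) in Theorem \ref{main}, and also (a)$\Rightarrow$(b) for complete $k$.

\begin{proof}[Proof of Theorem \ref{hat}]
We use case (A), in which $\hat M=P/G'$. Write $\g=\R\oplus\mathfrak u(n)\oplus\mathfrak s$, where $\mathfrak s$ is the space of traceless Hermitian matrices. Denote the components of $\omega$ by $\omega_\R$, $\omega_{\mathfrak u}$, $\omega_{\mathfrak s}$ and $\omega_j\in C_{p,j}$. Note that $C_{p,1}=V$.

Let $d_j=\dim\m_j$, and let $\mathcal G$ be the set of tuples $(p,e_2,\dots,e_s)$, where $e_j:\R^{d_j}\to C_{p,j}$ is an isometry. It is a principal bundle over $\hat M$ with group
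$$H=\R^+\times U(n)\times O(d_2)\times\dots\times O(d_s).$$
Here $g=\lambda g_1\in G'$ acts by $(p,e_j)\mapsto(pg,g_1^{-1}e_j)$, and $O(d_j)$ acts on $e_j$ by composition. Let $H$ act on
$$A=\mathfrak s\oplus V\oplus\R^{d_2}\oplus\dots\oplus\R^{d_s}$$
in the natural way, with $\lambda g_1$ acting on $\R^{d_j}$ as the scalar $\lambda^j$. The forms
$$\omega_\R,\qquad\omega_{\mathfrak u},\qquad e_j^*(de_j+\omega_{\mathfrak u}e_j)\quad(2\le j\le s)$$
constitute a principal connection on $\mathcal G$. The forms
$$\omega_{\mathfrak s},\qquad\omega_1,\qquad e_j^{-1}\omega_j\quad(2\le j\le s)$$
constitute an $H$-equivariant $A$-valued form whose kernel is the vertical bundle of $\mathcal G\to\hat M$. Their sum is a canonical Cartan connection with values in $A\rtimes\mathfrak h$.

The summand $\mathfrak s$ corresponds to the tangent spaces of the fibres of $\hat M\to M$, and the summand $V$ projects isomorphically onto $(D,J)$. So a local isomorphism of two such connections descends to a local CR diffeomorphism. If $n=1$, then $\mathfrak s=0$ and $\hat M=M$, and the connection is graded.
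\end{proof}

This also completes the proof of (a)$\Rightarrow$(b).

\section{Manifolds without an invariant splitting}\label{split}
From now on (a) fails, so that
$$n\ge2,\qquad s\ge3,\qquad k=\kappa_s-\rho,\qquad 1\le\rho<\nu_s .$$
Let $x_1,\dots,x_n$ be the standard complex basis of $V$, and put $y_i=Jx_i$. We let $\SL(2,\R)$ act on the first two complex coordinates. Its Lie algebra has the basis $u,h,u^-$, where
$$ux_2=x_1,\qquad u^-x_1=x_2,\qquad h=[u,u^-],$$
and $u$, $u^-$ annihilate the other $x_i$. A \emph{module} is a finite-dimensional real representation of this algebra. The irreducible module of highest weight $a$ is denoted by $S^a$. It has dimension $a+1$, and $u$ acts on it as a single Jordan block. The weights of $\f_j$ are at most $j$.

\begin{prop}\label{first}
There are a totally nondegenerate real-analytic CR manifold $M$ of type $(n,k)$ and a one-parameter group of automorphisms that fixes a point $o$ and preserves no complement to $D^{s-1}_o$ in $T_oM$. If $\rho>2n$, then $M$ can be taken to be a nilpotent Lie group with a left-invariant CR structure.
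\end{prop}

\begin{proof}
The vectors
$$(\ad x_1)^{s-2}[x_1,y_1]\in\f_s,\qquad t=(\ad x_1)^{s-3}[x_1,x_2]\in\f_{s-1}$$
are annihilated by $u$, and they are non-zero by Subsection \ref{poly}. They generate modules $B\cong S^s$ and $B'\cong S^{s-3}$, respectively. The module $[V,B']$ has weights at most $s-2$. So there is a decomposition of modules $\f_s=B\oplus W$ with $[V,B']\subset W$.

We choose an integer $j$ and a $u$-invariant subspace $R''\subset W$ with $j+\dim R''=\rho$.
\begin{itemize}
\item If $\rho>\dim W+1$, take $R''=W$. Then $2\le j\le s$.
\item Otherwise take $j=1$. If $\rho>2n$, choose $R''$ so that it contains $[V,t]$.
\end{itemize}
The second choice is possible because $[V,t]$ is $u$-invariant of dimension at most $2n$, and $u$ is nilpotent.

Put $R'=\ker(u^j|_B)$ and $R=R'\oplus R''$. The $\R[u]$-modules $R'$ and $\ker(u^j|_{B'})$ are cyclic, of dimensions $j$ and $\min(j,s-2)$. So there is a map $\psi:R\to\f_{s-1}$ that commutes with $u$, vanishes on $R''$, and maps $R'$ onto $\ker(u^j|_{B'})$.

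This map has no extension to $\f_s$ that commutes with $u$. Indeed, $R'=u^{s+1-j}B$, and $B'$ is a direct summand of $\f_{s-1}$. So an extension would force $\psi(R')\subset u^{s+1-j}B'$. The last space has dimension $\max(0,j-3)$, which is less than $\min(j,s-2)$.

Now set
$$\fl=\{r+\psi r:\ r\in R\}\oplus\f_{s+1}.$$
This is a $u$-invariant subalgebra of $\fn$, since $2(s-1)\ge s+1$. It satisfies \eqref{open} at $g=1$. Lemma \ref{crit} gives a totally nondegenerate manifold $M$ of codimension $k$, on which $\exp(\R u)$ acts and fixes $o=\Lambda$.

An invariant complement to $D_o^{s-1}\cong\f_{\le s-1}$ would give a projection $T_oM\to\f_{\le s-1}$ that commutes with $u$. The composition
$$\f_s\to\fn/\fl=T_oM\to\f_{\le s-1}\to\f_{s-1}$$
would then extend $-\psi$, which is impossible.

Finally, let $\rho>2n$. For both choices of $j$ we have $[V,\psi(R)]\subset R''\subset\fl$. Hence $[V,\fl]\subset\fl$, so $\fl$ is an ideal and $M=\Lambda\backslash N$ is a group.
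\end{proof}

By (I), statement (b) of Theorem \ref{main} fails for every $\rho$, and (d) fails for $\rho>2n$.

\section{Manifolds without an invariant connection}\label{conn}
It remains to find homogeneous counterexamples with $1\le\rho\le2n$. Here we use the obstruction (II). Write $V=U\oplus Y$, where $U$ is the real span of $x_1,x_2$, and $Y$ is the real span of the remaining $x_i$ and all $y_i$. Both are modules.

\begin{lem}\label{data}
For $1\le\rho\le2n$ there are modules $T\subset\f_{s-1}$ and $B\subset\f_s$, and a surjection of modules $q:\f_{s+1}\to Q\ne0$, such that
\begin{enumerate}
\item $[Y,T]\subset B$, $q[Y,B]=0$ and $q[\f_2,T]=0$;
\item $q[x_1,B]=Q$, and $[x_1,t]\notin B$ for every non-zero $t\in T$;
\item $\dim T+\dim B-\dim Q=\rho$.
\end{enumerate}
\end{lem}

The proof is in Subsections \ref{three} and \ref{two}. It uses $T=0$ except in one case.

\begin{prop}\label{second}
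For $1\le\rho\le2n$ there is a homogeneous totally nondegenerate CR manifold of type $(n,k)$ that has no invariant Cartan connection of model type.
\end{prop}

\begin{proof}
Put $\fl=T\oplus B\oplus\ker q$, and let $\mathfrak j$ be the ideal $Y\oplus\f_{\ge2}$ of $\fn$. We have $\fl\subset\mathfrak j$, and $[\mathfrak j,\fl]\subset\fl$ by (1). So $\fl$ is a subalgebra, and both $\exp\mathfrak j$ and $\SL(2,\R)$ act on $\Lambda\backslash N$ by CR automorphisms.

Every point has the form $\Lambda c\exp x$, with $c\in\exp\mathfrak j$ and a unique $x\in U$. Let $M$ be the open set where $x\ne0$. Since $\SL(2,\R)$ is transitive on $U\setminus\{0\}$, the manifold $M$ is homogeneous. The group $\exp(\R u)$ fixes the point $o=\Lambda\exp x_1$.

\emph{The space of relations.} For $g=\exp x_1$, the space $\fl_g$ is spanned by $\ker q$ and the vectors
$$t+\bigl(b-[x_1,t]\bigr)+\bigl(\tfrac12[x_1,[x_1,t]]-[x_1,b]\bigr),\qquad t\in T,\ b\in B.$$
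Consider the maps on $T\oplus B$ given by
$$\alpha(t,b)=b-[x_1,t],\qquad\beta(t,b)=q\bigl(\tfrac12[x_1,[x_1,t]]-[x_1,b]\bigr).$$
By (2), $\alpha$ is injective and $\beta$ is surjective. So \eqref{open} holds. By Lemma \ref{crit} and (3), $M$ is totally nondegenerate of codimension $k$, and its space of relations at $o$ is $R=\alpha(\ker\beta)$.

The space of relations at $\Lambda c\exp x$ in the frame $X$ depends only on $x$. Denote it by $R(x)$. Then $R(\sigma x)=\sigma R(x)$ for $\sigma\in\SL(2,\R)$, and in particular $uR\subset R$.

If we raise the weights of $T$ by one and lower those of $Q$ by one, then $\alpha$ and $\beta$ preserve weights. Since $h$ has trace zero on every module, it follows that
$$hR\subset R,\qquad\operatorname{tr}(h|_R)=\dim T+\dim Q>0.$$
Therefore $R$ is not a module, which means that
\begin{equation}\label{notinv}
u^-R\not\subset R .
\end{equation}

\emph{The obstruction.} Suppose that $\nabla$ is a connection as in (II). Define $a:V\to\mathfrak{gl}(n,\C)$ by $\nabla_{X_v}X_w=X_{a(v)w}$ at $o$. Invariance under $\exp(\R u)$ gives $[u,a(v)]=a(uv)$. Since $u^2=0$ on $V$, we have
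\begin{equation}\label{nil}
(\ad u)^2a(x_2)=0 .
\end{equation}

The curve $\gamma(t)=\Lambda\exp(x_1)\exp(tx_2)$ is an integral curve of $X_{x_2}$. Its $U$-coordinate is $x_1+tx_2=\exp(tu^-)x_1$. Let $Xg(t)$ be the parallel frame along $\gamma$ with $g(0)=1$, so that $\dot g(0)=-a(x_2)$. In this frame the space of relations is $g(t)^{-1}\exp(tu^-)R$, and by (II) it is constant. Hence $a(x_2)+u^-$ belongs to the stabilizer $\g_0\subset\mathfrak{gl}(n,\C)$ of $R$.

Since $h\in\g_0$, the component of weight $-2$ of this element also belongs to $\g_0$. But $(\ad u)^2$ is injective on vectors of weight $-2$, so by \eqref{nil} the element $a(x_2)$ has no such component. Thus $u^-\in\g_0$, contrary to \eqref{notinv}.
\end{proof}

Propositions \ref{first} and \ref{second} show that (b) and (d), and with them (c), fail whenever (a) fails. This proves Theorem \ref{main}.

\section{Appendix}
\subsection{Brackets and polynomials}\label{poly}
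Let $\mathcal P=\bigoplus\mathcal P_j$ be the real symmetric algebra of $V$, that is, the polynomial ring in the $x_i$ and $y_i$. Define a bracket on $V\oplus\mathcal P_{\ge2}$ by
$$[v,w]=v\cdot Jw-w\cdot Jv,\qquad[v,\phi]=v\cdot\phi,\qquad[\phi,\phi']=0,$$
for $v,w\in V$ and $\phi,\phi'\in\mathcal P_{\ge2}$. The Jacobi identity holds because the cyclic sum of $v'\cdot[v,w]$ over $v',v,w\in V$ vanishes. Also $[Jv,Jw]=[v,w]$. So we get a $\GL(V)$-equivariant homomorphism $\mu:\f\to V\oplus\mathcal P_{\ge2}$, with
$$\mu[x_i,y_i]=-(x_i^2+y_i^2),\qquad\mu[x_1,x_2]=\delta:=x_1y_2-x_2y_1 .$$
The polynomial $\delta$ is $\SL(2,\R)$-invariant. The image of $\f_{\ge2}$ is an ideal of $\mathcal P$, and $\mu$ vanishes on $[\f_{\ge2},\f_{\ge2}]$. By complete reducibility, every submodule of $\mu(\f_j)$ lifts isomorphically to a submodule of $\f_j$.

The space $\mu(\f_s)$ contains the direct sum of $x_1^{s-3}(x_1^2+y_1^2)V$ and $x_1^{s-3}\delta V$. Hence $\nu_s\ge4n$.

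\subsection{Proof of Lemma \ref{data} for $n\ge3$}\label{three}
Take $T=0$, and let $Q=\R$ be the trivial module. For $\xi\in\f_{s+1}$ let $q(\xi)$ be the coefficient of $x_1y_2x_3^{s-1}$ in $\mu(\xi)$ minus the coefficient of $x_2y_1x_3^{s-1}$. This functional is invariant.

The module $W=\{\xi\in\f_s: q[Y,\xi]=0\}$ is defined by three linear conditions on $\mu(\xi)$: the coefficients of $x_1x_3^{s-1}$ and of $x_2x_3^{s-1}$ vanish, and those of $x_1y_2x_3^{s-2}$ and $x_2y_1x_3^{s-2}$ are equal. So $W$ contains a lift $B_0\cong S^1$ of the span of
$$y_i\,x_3^{s-3}(x_3^2+y_3^2),\qquad i=1,2,$$
and $q[x_1,B_0]\ne0$. Decompose $W=B_0\oplus W'$ as a module. Then $\dim W'\ge\nu_s-5\ge2n-1$.

The products of $x_3^2+y_3^2$ and of $\delta$ with the monomials of degree $s-2$ in $x_3,y_3$ are $2(s-1)$ independent invariants in $\mu(\f_s)$. The first two conditions hold on all invariants. Hence $W'$ has at least $2s-3\ge s$ trivial summands.

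The other irreducible summands of $W'$ have dimension at most $s+1$. So $W'$ has submodules of every dimension up to $\dim W'$: take non-trivial summands as long as they fit, and fill the gap with trivial ones. Choose a submodule $W''\subset W'$ of dimension $\rho-1$. Then $B=B_0\oplus W''$ satisfies (1)--(3). \qed

\subsection{Proof of Lemma \ref{data} for $n=2$}\label{two}
Now $Y$ is spanned by $y_1,y_2$, and $\rho\le4$. Call a polynomial \emph{even} or \emph{odd} according to the parity of its degree in $y_1,y_2$. We shall choose $\mu(B)$ and $Q\subset\mu(\f_{s+1})$ to consist of even polynomials. We let $q$ be $\mu$ followed by an equivariant projection of $\mathcal P_{s+1}$ onto $Q$ that kills the odd polynomials. Then $q[Y,B]=0$ holds automatically.

Let $b=\delta^j\phi(x_1,y_1)$, with $\phi$ homogeneous of degree $a\ge1$. It generates a module $S^a$. In $U\otimes S^a=S^{a+1}\oplus S^{a-1}$, the highest weight vector of the second summand is $x_1\otimes u^-b-a\,x_2\otimes b$. Multiplication of polynomials takes it to
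$$b'=\delta^{j+1}\,\partial\phi/\partial y_1 .$$
The projection $x_1\otimes S^a\to S^{a-1}$ is surjective, since it is a non-zero directional derivative of binary forms.

We use the following even elements of $\mu(\f_s)$, where $x=x_1$ and $y=y_1$.
\begin{align*}
b_1&=(x^2+y^2)x^{s-2},& b_1'&=2\delta x^{s-2}y,\\
b_2&=\delta x^{s-3}y,& b_2'&=\delta^2x^{s-3},\\
b_3&=(x^2+y^2)x^{s-4}y^2,& b_3'&=\delta(2x^{s-2}y+4x^{s-4}y^3)&&(s\ge4),\\
b_4&=\delta x^{s-5}y^3,& b_4'&=3\delta^2x^{s-5}y^2&&(s\ge5).
\end{align*}
The $b_i$ are linearly independent, and so are the $b_i'$. Let $B_i\subset\f_s$ be a lift of the module generated by $b_i$, and let $Q_i$ be the module generated by $b'_i$. Then
$$B_1\cong B_3\cong S^s,\qquad B_2\cong B_4\cong S^{s-2},\qquad\dim Q_i=\dim B_i-1.$$
There are three cases.

\emph{The case $\rho\le s-1$.} Take $T=0$, $B=B_1\oplus\dots\oplus B_\rho$ and $Q=Q_1\oplus\dots\oplus Q_\rho$. For odd $i$ we have $q[x_1,B_i]=Q_i$, because $Q$ has no summand $S^{s+1}$. For even $i$ the same equality holds modulo the summands of $Q$ of type $S^{s-1}$, which are the $Q_j$ with odd $j$. So $q[x_1,B]=Q$, and $\dim B-\dim Q=\rho$.

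\emph{The case $\rho=s\in\{3,4\}$.} Take $T=0$, $B=B_1\oplus B_2$ and $Q=Q_1$. Then $q[x_1,B_1]=Q$, and $\dim B-\dim Q=(s+1)+(s-1)-s=\rho$.

\emph{The case $\rho=4$, $s=3$.} Take $T=\R[x_1,x_2]$, the line spanned by this bracket, together with $B=B_1\oplus B_2$ and $Q=Q_1$. As the lift $B_2$ choose $[Y,T]$, whose image $\delta Y$ is generated by $b_2$. We have $q[\f_2,T]=0$ because $\mu[\f_2,\f_2]=0$. The polynomial $\mu[x_1,[x_1,x_2]]=\delta x_1$ is odd and non-zero, so $[x_1,[x_1,x_2]]\notin B$. Finally, $\dim T+\dim B-\dim Q=1+6-3=4$. \qed

\end{document}
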